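\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bH}{\mathbf{H}}

\begin{document}
\title{Polynomial-Time Optimal Scheduling in Gaussian Half-Duplex Diamond and Bounded-Rank Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The approximate capacity of a Gaussian network with $n$ half-duplex relays is the value of a linear program with $2^n$ listen/transmit states and $2^n$ cuts. Some optimal schedule is known to use at most $n+1$ states. Can such a schedule be found in polynomial time? This question has remained open even for diamond networks, where it was answered only under conditions on the channel gains. This paper answers it for all diamond networks: a deterministic polynomial-time algorithm computes the approximate capacity exactly, together with an optimal schedule of at most $n+1$ states. The result extends, to any prescribed accuracy, to networks of any topology whose channel matrix has bounded rank. It is also shown that, for rank $k$ and $N$ antennas in total, the computed schedule achieves the Shannon capacity within $O(k\log N)$ bits. For diamond networks this reduces the known gap from $O(n)$ to $O(\log n)$.
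\end{abstract}

\section{Introduction}
A half-duplex relay must divide its time between listening and transmitting. With $n$ such relays a network has $2^n$ states, and its throughput depends on the {\em schedule}, which specifies how long each state is used. The usual benchmark for a schedule is the {\em approximate capacity}. This is a version of the cut-set bound whose distance from the Shannon capacity is bounded independently of the channel gains.

A designer never needs more than $n+1$ states to meet this benchmark~\cite{CTK}. That fact is of limited use, however, if choosing them requires an inspection of all $2^n$ candidates. Whether they can be chosen in polynomial time is recorded as an open problem in~\cite{JMC,JCM}. No answer was available even for the diamond network, in which the relays form one layer and do not hear one another.

In this paper we solve the problem for every diamond network. We then solve it, to any accuracy, for every network whose channel matrix has bounded rank. A diamond network has rank at most two. Bounded rank also allows a direct link, several antennas per node, and some patterns of links between relays. Finally, we prove that for these networks the approximate capacity is within a logarithmic number of bits of the Shannon capacity.

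Our approach resembles an idea that Jain, Mohajer and Cardone~\cite{JMC} used for a different problem, the comparison of the best single relay with the whole diamond network. They order the relays, keep only the $n+1$ nested cuts that split this order into a prefix and a suffix, and bound a weighted average of those cuts. On such a cut, a state matters only through the best listener in the prefix and the best transmitter in the suffix. In~\cite{JMC} this yields an upper bound for one particular order. We observe that, for {\em every} order, the same structure turns the search for the best state into a longest path problem. The ellipsoid method then finds the right order and weights. For rank $k$, the best listener and transmitter are replaced by two $k\times k$ Gram matrices, and we show that these take only polynomially many essentially different values.

\subsection{Related Work}
Constant gap approximations for Gaussian relay networks originate in~\cite{ADT,NNC}. For half-duplex relays, the gaps in~\cite{CTKS} are linear in $n$, including the gap for diamond networks. One reason is that relays can convey information by switching at random~\cite{Kramer}, for which the converse pays one bit per relay. For full-duplex diamond networks a logarithmic gap is known~\cite{CO}. It rests on coarse quantization, which is developed further in~\cite{KOE} and which we also use.

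That $n+1$ states suffice was conjectured for diamond networks in~\cite{BFO} and proved for all topologies in~\cite{CTK}. The proof uses the Lov\'asz extension to write the approximate capacity as a minimum over weighted nested cuts, and we borrow this formulation. An iterative algorithm is also proposed in~\cite{CTK}, but its linear programming step has a variable for each of the $2^n$ states.

Polynomial-time algorithms are known for line networks~\cite{line}, and for networks that decompose into small groups of nodes, such as layered networks with logarithmically many nodes per layer~\cite{EPSA}. A diamond network has all its relays in one layer, so it is not of this kind. The results closest to ours are~\cite{JECM} and its extension to interconnected relays~\cite{JCM}. They give sufficient conditions on the gains under which an explicit family of $n+1$ states is optimal, namely those with at most one transmitter, or those with at most one listener. Theorem~\ref{thm:diamond} needs no condition on the gains.

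The ellipsoid method was applied in~\cite{121} to half-duplex 1-2-1 networks, a model without broadcast or interference. Its use with an approximate oracle goes back to~\cite{KK}. Merging nearby states of a dynamic program is a standard device in approximation schemes~\cite{Woeginger}.

\subsection{Paper Organization}
Section~\ref{sec:model} sets up the model, and Section~\ref{sec:main} states the three theorems. Section~\ref{sec:diamond} gives the algorithm for diamond networks, Section~\ref{sec:rank} extends it to bounded rank, and Section~\ref{sec:gap} bounds the distance to the Shannon capacity. The details of the ellipsoid step are left to the Appendix.

\section{Network Model}
\label{sec:model}
\noindent{\em Notation.} We write $[a:b]=\{a,a+1,\dots,b\}$. Complements of relay sets are taken in $[1:n]$, and $\bm 1_\Omega$ is the indicator vector of $\Omega$. The conjugate transpose of $P$ is $P^\dagger$, and $P\preceq P'$ means that $P'-P$ is positive semidefinite. Logarithms are in base two, and a maximum over the empty set is zero.

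The network has a source (node $0$), relays $1,\dots,n$, and a destination (node $n+1$). Each node has one or more antennas, and $N$ is the total number of antennas. In each channel use,
\begin{equation}
\label{eq:model}
Y_j=(1-S_j)\Big(\sum_{i=0}^n S_i\bH_{ji}X_i+Z_j\Big),\qquad j\in[1:n+1].
\end{equation}
Here $S_i=1$ if node $i$ transmits and $S_i=0$ if it listens, with $S_0=1$ and $S_{n+1}=0$. Every entry of $X_i$ has average power at most one, and the noise entries are independent $\mathcal{CN}(0,1)$. The gains are fixed and known to all nodes. A relay may choose its state as a function of its past observations. The Shannon capacity is denoted by $\sfC^G$.

The {\em channel matrix} is the block matrix $\bH=(\bH_{ji})$, and $\bH_{\cB,\cA}$ is its submatrix with receivers $\cB$ and transmitters $\cA$. The blocks $\bH_{ii}$ have no effect on~\eqref{eq:model}, so the description of a network may assign them any value.

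A {\em state} $\cS\subseteq[1:n]$ is the set of transmitting relays. A {\em cut} $\Omega\subseteq[1:n]$ is the set of relays on the source side. The value of the cut $\Omega$ in the state $\cS$ is
\begin{equation}
\label{eq:f}
\begin{gathered}
f(\cS,\Omega)=\log\det\big(I+\bH_{\cB,\cA}\bH_{\cB,\cA}^\dagger\big),\\
\cA=\{0\}\cup(\cS\cap\Omega),\qquad \cB=\{n+1\}\cup(\cS^c\cap\Omega^c).
\end{gathered}
\end{equation}
In a {\em diamond network} all nodes have one antenna, and the only links go from the source to the relays and from the relays to the destination. With $\ell_i=\log(1+|\bH_{i0}|^2)$ and $r_i=\log(1+|\bH_{n+1,i}|^2)$, it is customary~\cite{BFO,JMC} to replace $f$ by
\begin{equation}
\label{eq:g}
g(\cS,\Omega)=\max_{i\in\cS^c\cap\Omega^c}\ell_i+\max_{i\in\cS\cap\Omega}r_i .
\end{equation}
A sum of at most $n$ terms is at most $n$ times its largest term, so $g\le f\le g+2\log n$.

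\begin{defin}
A schedule is a probability vector $\bm\lambda=(\lambda_\cS)$ on the states. It is {\em simple} if at most $n+1$ of its entries are nonzero. For a real function $F(\cS,\Omega)$, let
\begin{equation}
\label{eq:C}
\sfR_F(\bm\lambda)=\min_{\Omega\subseteq[1:n]}\sum_{\cS\subseteq[1:n]}\lambda_\cS F(\cS,\Omega),
\qquad \sfC(F)=\max_{\bm\lambda}\sfR_F(\bm\lambda).
\end{equation}
The approximate capacity is $\sfC(f)$. For a diamond network the same name is used for $\sfC(g)$.
\end{defin}

We will need the following known property.

\begin{prop}
\label{prop:sub}
For $F\in\{f,g\}$ and each $\cS$, the function $F(\cS,\cdot)$ is submodular:
\[
F(\cS,\Omega)+F(\cS,\Omega')\ge F(\cS,\Omega\cup\Omega')+F(\cS,\Omega\cap\Omega').
\]
\end{prop}

For $f$ this is the submodularity of cut values under independent inputs and noises~\cite[Theorem~1]{PE}, \cite{CTK}. For $g$, the gain from adding an element to a maximum can only shrink as the set grows, and complementing the argument preserves submodularity.

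\noindent{\bf Example.} Take a diamond network with $(\ell_1,r_1)=(1,1)$ and $(\ell_2,r_2)=(4,2)$. The values of $g$ are
\[
\begin{array}{l|cccc}
 &\cS=\varnothing&\cS=\{1\}&\cS=\{2\}&\cS=\{1,2\}\\ \hline
\Omega=\{1,2\}&0&1&2&2\\
\Omega=\{1\}&4&5&0&1\\
\Omega=\{2\}&1&0&3&2\\
\Omega=\varnothing&4&4&1&0
\end{array}
\]
The schedule $(0,0.3,0.5,0.2)$ has rate $1.7$. Now average the nested cuts $\{1,2\}\supset\{1\}\supset\varnothing$ with weights $0.8,0.1,0.1$. No state exceeds $1.7$, and hence $\sfC(g)=1.7$. Sorting the relays by increasing $\ell_i$ would instead give the cuts $\{1,2\}\supset\{2\}\supset\varnothing$. These cannot certify optimality, since the schedule $(0,0.25,0.75,0)$ reaches at least $1.75$ on all three. The order of the relays must therefore be treated as an unknown.\hfill$\square$

\section{Problem Statement and Main Results}
\label{sec:main}
The task is to compute the value in~\eqref{eq:C} and a simple schedule that attains it. A schedule is output as a list of states with their durations. Inputs are rational numbers written in binary (complex gains have rational real and imaginary parts), and $b$ denotes the total input length. All algorithms are deterministic.

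\begin{theorem}
\label{thm:diamond}
Given the link capacities $(\ell_i,r_i)$, $i\in[1:n]$, of any diamond network, one can compute in time $b^{O(1)}$ the exact value of $\sfC(g)$ and a simple schedule $\bm\lambda$ with $\sfR_g(\bm\lambda)=\sfC(g)$.
\end{theorem}

Call a network {\em layered} if its nodes are split into consecutive layers, the first being $\{0\}$ and the last $\{n+1\}$, and every nonzero block of $\bH$ leads from one layer to the next.

\begin{theorem}
\label{thm:rank}
Let $k\in[1:N]$ and $\epsilon\in(0,1]$.
\begin{enumerate}
\item[(a)] Given a channel matrix $\bH$ of rank at most $k$, one can compute in time $(N/\epsilon)^{O(k^2)}b^{O(1)}$ a number $c$ and a simple schedule $\bm\lambda$ such that
\begin{equation}
\label{eq:eps}
c\le\sfR_f(\bm\lambda)\le\sfC(f)\le c+\epsilon .
\end{equation}
\item[(b)] Suppose instead that a layered network is given with some layers marked, including the first and the last, and that each marked layer has at most $w$ nodes. Suppose that, for any two consecutive marked layers that are not adjacent, the links on the hops between them form a matrix of rank at most $k$. Then the same output can be computed in time $2^{O(w)}(N/\epsilon)^{O(k^2)}b^{O(1)}$.
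\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:gap}
If $\bH$ has rank at most $k$, then noisy network coding with a fixed schedule $\bm\lambda$ achieves every rate below $\sfR_f(\bm\lambda)-k\log(N+1)-\log e$. Moreover,
\begin{equation}
\label{eq:converse}
\sfC^G\le\sfC(f)+k\log(N+1)+k\log(1+kN^2).
\end{equation}
\end{theorem}

\begin{rem}
If the relays do not hear one another, the nonzero entries of $\bH$ lie in the columns of the source and the rows of the destination. The rank is then at most the number of antennas at these two nodes, with or without a direct link, and for any number of relays and relay antennas. Links between relays add at most $2m$ to the rank if all of them touch a fixed set of $m$ single-antenna relays. Connecting all pairs of single-antenna relays with gains of the form $\alpha_j\beta_i$ adds at most one, on setting $\bH_{ii}=\alpha_i\beta_i$. Part~(b) allows unbounded depth. It covers cascades of diamond networks, as well as line networks and the layered networks of~\cite{EPSA}.
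\end{rem}

\begin{rem}
By Theorem~\ref{thm:gap}, the schedule of Theorem~\ref{thm:rank}(a) achieves the Shannon capacity within $O(k\log N)$ bits. For a diamond network we may take $k=2$ and $N=n+2$. Since $0\le f-g\le2\log n$, the schedule of Theorem~\ref{thm:diamond} achieves the Shannon capacity within $O(\log n)$ bits.
\end{rem}

\begin{rem}
Irrational link capacities can be rounded first, since changing each by at most $\delta$ changes every $\sfR_g(\bm\lambda)$ by at most $2\delta$. Our running times depend on the bit length of the data, and we do not claim strong polynomiality. Apart from part~(b), we also make no polynomial-time claim for networks whose rank grows with $n$.
\end{rem}

\section{Diamond Networks: Proof of Theorem~\ref{thm:diamond}}
\label{sec:diamond}
Section~\ref{sec:nested} proves two lemmas that do not depend on the topology. Section~\ref{sec:alg} applies them to diamond networks.

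\subsection{Properties of Nested Cuts}
\label{sec:nested}
For a permutation $\pi$ of $[1:n]$ and a probability vector $\bm\mu=(\mu_0,\dots,\mu_n)$, let
\[
\Omega_t^\pi=\{\pi(t+1),\dots,\pi(n)\},\qquad
F_{\pi,\bm\mu}(\cS)=\sum_{t=0}^n\mu_tF(\cS,\Omega^\pi_t).
\]
A minimum over cuts is at most an average over cuts, so
\begin{equation}
\label{eq:weak}
\sfC(F)\le\max_\cS F_{\pi,\bm\mu}(\cS).
\end{equation}
An {\em $\eta$-oracle for $F$} is a routine that, given $\pi$ and a rational $\bm\mu$, returns a state whose value is within $\eta$ of the maximum in~\eqref{eq:weak}. The first lemma shows that such a routine is all we need.

\begin{lemma}
\label{lem:reduce}
Let $F$ take values in $[0:M]$, where $M\ge1$ is given, and let $F(\cS,\cdot)$ be submodular for each $\cS$. Let $\eta\ge0$ be an integer. With access to the values of $F$ and to an $\eta$-oracle for $F$, one can compute a number $v$ and a simple schedule $\bm\lambda$ such that
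\[
v\le\sfR_F(\bm\lambda)\le\sfC(F)\le v+\eta .
\]
The running time, including the number and the length of the queries, is polynomial in $n$ and $\log M$.
\end{lemma}

\begin{proof}
To each pair $(\cS,\pi)$ associate the affine function
\[
a_{\cS,\pi}(\bm x)=F(\cS,\varnothing)+\sum_{t=1}^n x_{\pi(t)}\big(F(\cS,\Omega^\pi_{t-1})-F(\cS,\Omega^\pi_t)\big),\qquad\bm x\in[0,1]^n .
\]
Suppose that $\pi$ {\em sorts} $\bm x$, that is, $x_{\pi(1)}\le\dots\le x_{\pi(n)}$. Put $\mu_t=x_{\pi(t+1)}-x_{\pi(t)}$ for $t\in[0:n]$, where $x_{\pi(0)}=0$ and $x_{\pi(n+1)}=1$. Then $\bm\mu$ is a probability vector, and:
\begin{enumerate}
\item[(P1)] $a_{\cS,\pi}(\bm x)=F_{\pi,\bm\mu}(\cS)$.
\item[(P2)] $a_{\cS,\pi'}(\bm x)\le a_{\cS,\pi}(\bm x)$ for every permutation $\pi'$.
\end{enumerate}
Property (P1) is summation by parts, and (P2) is Edmonds' greedy theorem for submodular functions~\cite{Edmonds}. Applying both at $\bm x=\bm1_\Omega$ gives
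\begin{equation}
\label{eq:minorant}
a_{\cS,\pi'}(\bm 1_\Omega)\le F(\cS,\Omega)\qquad\text{for all }\cS,\ \pi',\ \Omega .
\end{equation}

For a nonempty family $\cE$ of these affine functions, define
\[
v(\cE)=\min_{\bm x\in[0,1]^n}\max_{a\in\cE}a(\bm x),
\]
and let $\Phi$ be the value for the family of all of them. Using (P1) and~\eqref{eq:weak} at a point that attains $\Phi$, we get $\sfC(F)\le\Phi$. The next statement is proved in Appendix~\ref{app}.

\begin{prop}
\label{prop:list}
Within the stated running time, one can compute a family $\cE=\{a_1,\dots,a_m\}$ of polynomial size with $v(\cE)\ge\Phi-\eta$.
\end{prop}

Set $v=v(\cE)$, so that $\sfC(F)\le v+\eta$. Write $a_j(\bm x)=c_j+\bm d_j^T\bm x$, and let $\cS_j$ be the state that produced $a_j$. By the minimax theorem,
\[
v=\max_{\bm\nu}\min_{\bm x\in[0,1]^n}\sum_j\nu_ja_j(\bm x)
=\max_{\bm\nu}\Big(\sum_j\nu_jc_j+\sum_{i=1}^n\min\Big\{0,\sum_j\nu_jd_{ji}\Big\}\Big),
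\]
where $\bm\nu$ ranges over probability vectors of length $m$. This is a linear program of polynomial size. Solve it to obtain $v$ and an optimal $\bm\nu^\star$. Then find an optimal vertex $\bm\nu$ of the linear program
\[
\max_{\bm\nu\ge0}\ \sum_j\nu_jc_j\qquad\text{s.t.}\quad\sum_j\nu_j=1,\quad\sum_j\nu_j\bm d_j=\sum_j\nu_j^\star\bm d_j .
\]
There are $n+1$ equality constraints, so $\bm\nu$ has at most $n+1$ nonzero entries. Also $\sum_j\nu_ja_j\ge\sum_j\nu^\star_ja_j\ge v$ on the cube. The schedule $\lambda_\cS=\sum_{j:\cS_j=\cS}\nu_j$ is therefore simple, and~\eqref{eq:minorant} gives, for every cut $\Omega$,
\[
\sum_\cS\lambda_\cS F(\cS,\Omega)\ge\sum_j\nu_ja_j(\bm1_\Omega)\ge v.\qedhere
\]
\end{proof}

The second lemma is our tool for building oracles. It handles objectives that depend on one summary of each prefix and one summary of each suffix.

\begin{lemma}
\label{lem:path}
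For $t\in[0:n]$, let $\cP_t$ and $\cQ_t$ be sets of at most $\omega$ elements, with $\cP_0=\{p_0\}$ and $\cQ_n=\{q_n\}$, and let $\theta_t:\cP_t\times\cQ_t\to\mathbb Q$. For $t\in[1:n]$, let
\[
\phi_t:\cP_{t-1}\times\{0,1\}\to\cP_t,\qquad\psi_t:\cQ_t\times\{0,1\}\to\cQ_{t-1}.
\]
For $\bm s\in\{0,1\}^n$, define $p_t=\phi_t(p_{t-1},s_t)$ and $q_{t-1}=\psi_t(q_t,s_t)$. Given tables of these maps, a vector $\bm s$ that maximizes $\sum_{t=0}^n\theta_t(p_t,q_t)$ can be found with $O(n\omega^2)$ additions and comparisons. The same holds if some entries of $\bm s$ are prescribed.
\end{lemma}

\begin{proof}
Form an acyclic graph with a vertex $(t,p,q)$ of weight $\theta_t(p,q)$ for every $t\in[0:n]$, $p\in\cP_t$ and $q\in\cQ_t$. For every $t\in[1:n]$, $p\in\cP_{t-1}$, $q\in\cQ_t$ and every allowed value $s$ of $s_t$, add the arc
\[
\big(t-1,\,p,\,\psi_t(q,s)\big)\longrightarrow\big(t,\,\phi_t(p,s),\,q\big)
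\]
with label $s$. Each allowed $\bm s$ gives a path through the vertices $(t,p_t,q_t)$. Conversely, take any path from level $0$ to level $n$, and let $\bm s$ be its labels. Its second coordinates start at $p_0$ and obey the forward recursion. Its third coordinates end at $q_n$ and obey the backward recursion. So it is the path given by $\bm s$. It remains to find a path of maximum weight in an acyclic graph with at most $2n\omega^2$ arcs, which takes one pass over the arcs.
\end{proof}

\subsection{The Algorithm for Diamond Networks}
\label{sec:alg}
Multiply all link capacities by a common denominator. This scales $\sfR_g$ by the same factor and makes $g$ integer valued, with a bound $M$ of polynomial length. By Proposition~\ref{prop:sub} and Lemma~\ref{lem:reduce}, it suffices to give a polynomial-time $0$-oracle for $g$.

Given $(\pi,\bm\mu)$, relabel the relays so that $\pi$ is the identity. Let $\bm s=\bm1_\cS$, and define
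\[
p_t=\max\{\ell_i:i\le t,\ s_i=0\},\qquad q_t=\max\{r_i:i>t,\ s_i=1\}.
\]
Then $p_0=q_n=0$, and
\[
p_t=\max\{p_{t-1},(1-s_t)\ell_t\},\qquad q_{t-1}=\max\{q_t,s_tr_t\}.
\]
Moreover, by~\eqref{eq:g},
\[
g_{\pi,\bm\mu}(\cS)=\sum_{t=0}^n\mu_t(p_t+q_t).
\]
We can thus apply Lemma~\ref{lem:path} with $\cP_t=\{0,\ell_1,\dots,\ell_t\}$, $\cQ_t=\{0,r_{t+1},\dots,r_n\}$ and $\omega=n+1$. It finds a maximizing state in $O(n^3)$ operations on numbers of polynomial length. Theorem~\ref{thm:diamond} follows.\hfill$\square$

\section{Bounded-Rank Networks: Proof of Theorem~\ref{thm:rank}}
\label{sec:rank}
For rank $k$, the summaries of prefixes and suffixes will be Gram matrices. These can take exponentially many values, spread over many orders of magnitude. We first show that few values remain once nearby ones are identified.

\subsection{Properties of Gram Matrices}
The next lemma is the classical choice of a basis of maximum volume.

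\begin{lemma}
\label{lem:basis}
Every finite family of vectors in $\mathbb C^k$ contains a basis of its span in which all members of the family have coordinates of modulus at most one.
\end{lemma}

\begin{proof}
Fix coordinates on the span, and choose from the family a basis whose determinant has the largest modulus. By Cramer's rule, a coordinate of a member in this basis is a ratio of determinants. The denominator is the chosen determinant, and the numerator is obtained from it by replacing one basis vector with that member. The ratio therefore has modulus at most one.
\end{proof}

Call positive semidefinite matrices $P$ and $P'$ {\em $\delta$-close} if $P\preceq(1+\delta)P'$ and $P'\preceq(1+\delta)P$. The following bound does not depend on the magnitudes of the vectors.

\begin{lemma}
\label{lem:pack}
Let $(\bm u_a)$ be a family of at most $N$ row vectors in $\mathbb C^k$. For a set $\cX$ of indices, let $P(\cX)=\sum_{a\in\cX}\bm u_a^\dagger\bm u_a$. A collection of such matrices, no two of which are $\delta$-close, has at most
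\begin{equation}
\label{eq:omega}
\omega=(N+1)^k(1+4kN/\delta)^{k^2}
\end{equation}
members.
\end{lemma}

\begin{proof}
Let $U_\cX$ be the matrix with rows $\bm u_a$, $a\in\cX$. Lemma~\ref{lem:basis} gives $\cJ\subseteq\cX$ with $|\cJ|\le k$ and $U_\cX=TU_\cJ$. The entries of $T$ have modulus at most one, and the rows of $T$ indexed by $\cJ$ form an identity matrix. Hence, with $G=T^\dagger T$,
\[
P(\cX)=U_\cJ^\dagger GU_\cJ,\qquad G\succeq I,\qquad|G_{ij}|\le N.
\]
The Hermitian matrix $G$ is described by at most $k^2$ real numbers in $[-N,N]$. Divide this range into at most $1+4kN/\delta$ intervals of length at most $\delta/(2k)$. The {\em type} of $\cX$ consists of $\cJ$ and the intervals that contain these numbers. There are at most $(N+1)^k$ choices of $\cJ$, and so at most $\omega$ types.

If $\cX$ and $\cX'$ have the same type, each entry of $G-G'$ has modulus at most $\delta/k$. The spectral norm of $G-G'$ is then at most $\delta$, and
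\[
G\preceq G'+\delta I\preceq(1+\delta)G'.
\]
Multiplying by $U_\cJ^\dagger$ on the left and $U_\cJ$ on the right gives $P(\cX)\preceq(1+\delta)P(\cX')$. By symmetry the two matrices are $\delta$-close. The collection thus has at most one member of each type.
\end{proof}

\subsection{An Oracle for Rank $k$}
\begin{lemma}
\label{lem:oracle}
If $\bH$ has rank at most $k$ and $\zeta\in(0,1]$ is rational, then $f$ has a $\zeta$-oracle whose running time is $(N/\zeta)^{O(k^2)}$ times a polynomial in the length of $(\bH,\bm\mu,\zeta)$. The same holds for the maximization over states in which the modes of some relays are prescribed.
\end{lemma}

\begin{proof}
Relabel the relays so that $\pi$ is the identity, and let $\bm s=\bm 1_\cS$.

\noindent{\bf Separating Listeners from Transmitters.}
By Gaussian elimination, factor $\bH=UV$, where $U$ has $k$ columns and $V$ has $k$ rows. Let $U_j$ consist of the rows of node $j$, and $V_i$ of the columns of node $i$. Put $P_j=U_j^\dagger U_j$ and $Q_i=V_iV_i^\dagger$. For $k\times k$ positive semidefinite matrices, let $\Psi(P,Q)=\log\det(I+PQ)$. Since $\bH_{\cB,\cA}=U_\cB V_\cA$, the identity $\det(I+AB)=\det(I+BA)$ gives
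\begin{equation}
\label{eq:gram}
f(\cS,\Omega^\pi_t)=\Psi(\bar p_t,\bar q_t),\qquad
\bar p_t=P_{n+1}+\sum_{i=1}^t(1-s_i)P_i,\qquad
\bar q_t=Q_0+\sum_{i=t+1}^ns_iQ_i .
\end{equation}
The same identity shows that
\[
\Psi(P,Q)=\log\det(I+Q^{1/2}PQ^{1/2})=\log\det(I+P^{1/2}QP^{1/2}).
\]
Therefore $\Psi$ is nondecreasing in each argument with respect to $\preceq$, and
\begin{equation}
\label{eq:scale}
\Psi(\rho P,\rho Q)\le\Psi(P,Q)+2k\log\rho\qquad\text{for }\rho\ge1 .
\end{equation}

\noindent{\bf Merging Close Summaries.}
Let $\delta=\zeta/(12kn)$ and $\cP_0=\{P_{n+1}\}$. Given $\cP_{t-1}$, scan the candidates $p+(1-s)P_t$, for $p\in\cP_{t-1}$ and $s\in\{0,1\}$. Add a candidate to $\cP_t$ unless it is $\delta$-close to one already added. Let $\phi_t(p,s)$ be a member of $\cP_t$ that is $\delta$-close to $p+(1-s)P_t$. Construct $\cQ_{t-1}$ and $\psi_t$ in the same way from the candidates $q+sQ_t$, working backwards from $\cQ_n=\{Q_0\}$.

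Every stored matrix is exactly a sum over a set of antennas, and so has polynomial bit length. Lemma~\ref{lem:pack}, applied to the rows of $U$ and of $V^\dagger$, gives $|\cP_t|,|\cQ_t|\le\omega$. Since $k,n\le N$, we have $\omega=(N/\zeta)^{O(k^2)}$. Closeness is decided by two exact tests of positive semidefiniteness, which take polynomial time. All tables can thus be built within the claimed time.

\noindent{\bf Bounding the Error.}
Fix $\bm s$, and define $p_t,q_t$ as in Lemma~\ref{lem:path}. If $P\preceq\rho P'$ with $\rho\ge1$, then $P+E\preceq\rho(P'+E)$ for every $E\succeq0$. Each step of a recursion therefore costs at most one more factor $1+\delta$. With $\rho=(1+\delta)^n$, induction gives
\[
\rho^{-1}\bar p_t\preceq p_t\preceq\rho\,\bar p_t,\qquad
\rho^{-1}\bar q_t\preceq q_t\preceq\rho\,\bar q_t .
\]
By~\eqref{eq:gram} and~\eqref{eq:scale},
\[
|\Psi(p_t,q_t)-f(\cS,\Omega_t^\pi)|\le2kn\log(1+\delta)\le3kn\delta=\zeta/4 .
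\]
Let $\theta_t(p,q)$ be $\mu_t$ times a rational number within $\zeta/4$ of $\Psi(p,q)$. For every state, $\sum_t\theta_t(p_t,q_t)$ is then within $\zeta/2$ of $f_{\pi,\bm\mu}(\cS)$. The state returned by Lemma~\ref{lem:path} is consequently within $\zeta$ of the best allowed state.
\end{proof}

\subsection{Proof of Part (a)}
Lemma~\ref{lem:reduce} requires integer values, and rounding alone could destroy submodularity. We compensate with a small strictly submodular term. Let $K=\lceil9n^2/\epsilon\rceil$. Let $\tilde f(\cS,\Omega)$ be a nonnegative integer within $1$ of $Kf(\cS,\Omega)$, computed by a fixed polynomial-time rule, and set
\[
F(\cS,\Omega)=\tilde f(\cS,\Omega)+2|\Omega|\,(n-|\Omega|).
\]
For distinct $i,j\notin\Omega$, consider
\[
F(\cS,\Omega\cup\{i\})+F(\cS,\Omega\cup\{j\})-F(\cS,\Omega)-F(\cS,\Omega\cup\{i,j\}).
\]
The contribution of $Kf$ is nonnegative by Proposition~\ref{prop:sub}, that of the rounding errors is at least $-4$, and that of the quadratic term is exactly $4$. The expression is thus nonnegative, which is equivalent to the submodularity of $F(\cS,\cdot)$. Since $f\le N\log(1+\|\bH\|^2)$, the values of $F$ have length polynomial in $b$.

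We also have $|F-Kf|\le1+n^2/2\le2n^2$. A $(1/K)$-oracle for $f$, which Lemma~\ref{lem:oracle} supplies, is therefore a $(4n^2+1)$-oracle for $F$. Let $v$ and $\bm\lambda$ be the output of Lemma~\ref{lem:reduce}, and put $c=(v-2n^2)/K$. Then
\[
c\le\sfR_f(\bm\lambda)\le\sfC(f)\le\frac{v+(4n^2+1)+2n^2}{K}=c+\frac{8n^2+1}{K}\le c+\epsilon ,
\]
which is~\eqref{eq:eps}. There are $b^{O(1)}$ oracle calls, each taking time $(N/\epsilon)^{O(k^2)}b^{O(1)}$.\hfill$\square$

\subsection{Proof of Part (b)}
The proof of part~(a) used the rank only to obtain a $\zeta$-oracle for $f$ with $\zeta=1/K$. We construct such an oracle under the hypotheses of part~(b).

The marked layers divide the hops into $m\le n+1$ stretches. Let $f^{(j)}$ be the function~\eqref{eq:f} when all links outside the $j$th stretch are set to zero. Different stretches occupy disjoint rows and disjoint columns of $\bH$, so $f=\sum_jf^{(j)}$. The term $f^{(j)}$ depends only on the modes of the relays in the $j$th stretch, including its two marked end layers.

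Let $\zeta'=\zeta/(3m)$. For each $j$, prescribe the modes of the two end layers in each of the at most $4^w$ possible ways. Use Lemma~\ref{lem:oracle} to choose modes for the interior relays that maximize $f^{(j)}_{\pi,\bm\mu}$ within $\zeta'$. If the end layers are adjacent, there is nothing to choose. Record the resulting value to accuracy $\zeta'$.

The sum of the recorded values couples only consecutive marked layers. It is maximized by a longest path computation with at most $2^w$ vertices per marked layer. The maximum is at least $\max_\cS f_{\pi,\bm\mu}(\cS)-2m\zeta'$, and the true value of the corresponding state is smaller by at most $m\zeta'$. This is a $\zeta$-oracle with the required running time.\hfill$\square$

\section{A Logarithmic Gap: Proof of Theorem~\ref{thm:gap}}
\label{sec:gap}
\noindent{\bf Achievability.}
Apply noisy network coding~\cite[Theorem~1]{NNC} with the state as time-sharing variable, independent $\mathcal{CN}(0,1)$ inputs, and Gaussian quantization noise of variance $\sigma^2$ at each antenna. As in~\cite[Section~III]{CTKS}, this achieves every rate below
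\[
\min_\Omega\sum_\cS\lambda_\cS\log\det\Big(I+\frac{\bH_{\cB,\cA}\bH_{\cB,\cA}^\dagger}{1+\sigma^2}\Big)-N\log\Big(1+\frac1{\sigma^2}\Big),
\]
with $\cA$ and $\cB$ as in~\eqref{eq:f}. Following~\cite{CO,KOE}, take $\sigma^2=N$. The subtracted term is then at most $\log e$. Since $\bH_{\cB,\cA}$ has at most $k$ nonzero singular values, each log-determinant is at least $f(\cS,\Omega)-k\log(N+1)$. This proves the first claim.

\noindent{\bf Converse.}
We use the cut-set bound with inputs $(X_i,S_i)$~\cite{Kramer,CTKS}. For every $R<\sfC^G$, it provides one joint input distribution, satisfying the power constraints, such that for all $\Omega$,
\begin{equation}
\label{eq:cutset}
R\le I\big(X_0,X_\Omega,S_\Omega\,;\,Y_{\Omega^c},Y_{n+1}\,\big|\,D\big),\qquad D=(X_{\Omega^c},S_{\Omega^c}).
\end{equation}
Let $\bm\lambda$ be the law of the random state $\cS$, and fix $\Omega$. The sets $\cA$ and $\cB$ in~\eqref{eq:f} are functions of $S_\Omega$ and of $D$, respectively. The usual argument conditions on all of $S_\Omega$, at a cost of up to $n$ bits. We condition only on a basis.

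Factor $\bH=UV$ as before. Apply Lemma~\ref{lem:basis} to the columns of $V_\cA$, breaking ties by a fixed rule. This gives a set $\cJ$ of at most $k$ antennas of the nodes in $\cA$, and a matrix $T$ with entries of modulus at most one, such that $V_\cA=V_\cJ T$. Both $\cJ$ and $T$ are functions of $S_\Omega$. Put $W=TX_\cA$. The matrix $T$ has at most $kN$ entries, and the total input power is at most $N$. Hence
\begin{equation}
\label{eq:JW}
H(\cJ)\le k\log(N+1),\qquad\mathbb E\|W\|^2\le kN\,\mathbb E\|X_\cA\|^2\le kN^2 .
\end{equation}

Given $D$, the signals of the relays in $\Omega^c$ can be subtracted. The outputs in~\eqref{eq:cutset} are then equivalent to
\[
Y'=\bH_{\cB,\cA}X_\cA+Z_\cB=\bH_{\cB,\cJ}W+Z_\cB .
\]
Let $\xi=\mathbb E[\,\|W\|^2\mid\cB,\cJ\,]$, so that $\mathbb E[WW^\dagger\mid\cB,\cJ]\preceq\xi I$. We obtain
\begin{align*}
R&\stackrel{\rm(a)}{\le}H(\cJ)+h(Y'\mid\cB,\cJ)-h(Z_\cB\mid\cB)\\
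&\stackrel{\rm(b)}{\le}H(\cJ)+\mathbb E\log\det\big(I+\xi\,\bH_{\cB,\cJ}\bH_{\cB,\cJ}^\dagger\big)\\
&\stackrel{\rm(c)}{\le}H(\cJ)+\mathbb E f(\cS,\Omega)+k\,\mathbb E\log(1+\xi)\\
&\stackrel{\rm(d)}{\le}\sum_\cS\lambda_\cS f(\cS,\Omega)+k\log(N+1)+k\log(1+kN^2).
\end{align*}
Step (a) uses the chain rule, the fact that conditioning reduces differential entropy, and the independence of the noise from the inputs. Step (b) is the Gaussian maximum entropy bound. Step (c) holds because $\bH_{\cB,\cJ}$ consists of at most $k$ columns of $\bH_{\cB,\cA}$. Step (d) follows from Jensen's inequality and~\eqref{eq:JW}.

The schedule $\bm\lambda$ is the same for all cuts. Minimizing over $\Omega$ and using $\sfR_f(\bm\lambda)\le\sfC(f)$ gives~\eqref{eq:converse}.\hfill$\square$

\appendices
\section{Proof of Proposition~\ref{prop:list}}
\label{app}
We use the following form of the ellipsoid method~\cite[Theorem~6.4.1]{GLS}. Let a polyhedron in $\mathbb R^n$ be defined by linear inequalities, each of bit length at most a given bound $L$. Suppose a separation routine either confirms that a query point belongs to the polyhedron or returns a violated defining inequality. Then, in time polynomial in $n$ and $L$, one can find a point of the polyhedron or conclude that it is empty.

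\noindent{\bf Testing One Value.}
Fix a rational $\gamma$. Run the method on the system $\bm x\in[0,1]^n$, $a_{\cS,\pi}(\bm x)\le\gamma$ for all $(\cS,\pi)$, and answer a query $\bm x$ as follows. If $\bm x$ is outside the cube, return a violated bound. Otherwise, choose $\pi$ that sorts $\bm x$, form $\bm\mu$, and obtain a state $\cS$ from the $\eta$-oracle. If $a_{\cS,\pi}(\bm x)>\gamma$, return the corresponding inequality. If not, {\em accept} $\bm x$ and stop. Should the method output a point, treat it as one more query. There are two cases.

\noindent{\bf Case I:} Some point $\bm x$ is accepted. By (P1), (P2) and the guarantee of the oracle, $a_{\cS',\pi'}(\bm x)\le\gamma+\eta$ for all $(\cS',\pi')$. Hence $\Phi\le\gamma+\eta$.

\noindent{\bf Case II:} No point is accepted. Let $\cE$ be the family of the functions whose inequalities were returned. Every answer is then a correct separation answer for the polyhedron
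\[
\{\bm x\in[0,1]^n:a(\bm x)\le\gamma\text{ for all }a\in\cE\}.
\]
So the method halts within its time bound, with a conclusion that is correct for this polyhedron. It cannot have output a point, since that point would have been rejected by one of the defining inequalities. The polyhedron is therefore empty, that is, $v(\cE)>\gamma$.

\noindent{\bf Binary Search.}
We maintain numbers $\gamma^-<\gamma^+$ and a family $\cE$ such that
\begin{equation}
\label{eq:inv}
v(\cE)>\gamma^-,\qquad\Phi\le\gamma^++\eta .
\end{equation}
On the cube, each $a_{\cS,\pi}$ is at least $-nM$ by its definition, and at most $M$ by (P1) and (P2). We may thus start with $\gamma^-=-nM-1$, $\gamma^+=M$ and any one function. Test the midpoint $\gamma$. In Case~I, set $\gamma^+=\gamma$. In Case~II, set $\gamma^-=\gamma$ and replace $\cE$ by the new family. Both updates preserve~\eqref{eq:inv}.

Let $\Gamma=(n+1)!\,M^{n+1}$, and stop when $\gamma^+-\gamma^-<\Gamma^{-2}$. The number of tests and the length of each $\gamma$ are polynomial in $n$ and $\log M$. At termination,
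\begin{equation}
\label{eq:almost}
v(\cE)>\Phi-\eta-\Gamma^{-2}.
\end{equation}
Each of $v(\cE)$ and $\Phi$ is the least value of $y$ on a polyhedron in $\mathbb R^{n+1}$ defined by $\bm x\in[0,1]^n$ and inequalities $y\ge a(\bm x)$. This value is attained at a vertex, and all coefficients are integers of absolute value at most $M$. By Cramer's rule, $v(\cE)$ and $\Phi-\eta$ are rationals with denominators at most $\Gamma$. Two distinct such rationals differ by at least $\Gamma^{-2}$, so~\eqref{eq:almost} implies $v(\cE)\ge\Phi-\eta$.\hfill$\square$

\end{document}
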